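\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\IS}{\mathsf{IS}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Optimal Deterministic Graph Reconstruction\\ from Component Counts in Constantly Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to recover a hidden graph with $n$ vertices and $m$ edges from an oracle that counts the connected components of induced subgraphs. Black, Mazumdar, Saha and Xu gave a fully adaptive randomized algorithm that is told a bound on $m$ and makes an optimal $O(\frac{m\log n}{\log m})$ queries in expectation. We attain the same query bound in the worst case, with a deterministic polynomial-time algorithm that uses only $15$ rounds of adaptivity. We also attain it deterministically when nothing is known about $m$. In that setting we determine the required number of rounds up to an additive constant for all $n$ and $m$. It is $\log_2\log_2 m\pm O(1)$ when $m=n^{\Omega(1)}$, whereas a zero-error randomized algorithm needs only $O(1)$ expected rounds.
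\end{abstract}

\section{Introduction}

In graph reconstruction, an algorithm knows the vertex set of a graph $G=(V,E)$ and has to determine $E$ by questioning an oracle. Its main cost is the number of queries. A second cost is the number of \emph{rounds}, where the queries of one round may depend only on the answers of earlier rounds. Throughout, $n=|V|\ge2$, $m=\max(2,|E|)$, and logarithms are to base $2$.

Two oracles, each taking a set $S\subseteq V$, have received much of the attention.
\begin{itemize}
\item \emph{Independent set ($\IS$) queries} report whether $G[S]$ has an edge. Angluin and Chen \cite{AC08} gave a deterministic algorithm with $O(m\log n)$ such queries.
\item \emph{Additive queries} report how many edges $G[S]$ has. Here a factor of $\log m$ can be saved \cite{CK10,Maz10}, using techniques from coin weighing.
\end{itemize}

\paragraph{Connected Component Count Queries.}
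Black, Mazumdar, Saha and Xu \cite{BMSX25} introduced $\CC$-queries, which report the number of connected components of $G[S]$. Their main theorem is a randomized polynomial-time algorithm that, given an upper bound $M$ on the number of edges, makes $O(\frac{M\log n}{\log M})$ queries in expectation. They proved a matching lower bound. They also showed that one round needs $\Omega(n^2)$ queries even for graphs with $O(n)$ edges, and gave a randomized two-round algorithm with $O(M\log n+n\log^2n)$ queries. They asked how many rounds are needed for the optimal query bound.

Their optimal algorithm relies on random sampling, on the bound $M$, and on a long sequence of adaptive steps. To our knowledge, the best deterministic bound proved for general graphs is the $O(m\log n)$ inherited from $\IS$-queries.

\subsection{Results}

Our main result removes the randomness and all but a constant amount of the adaptivity.

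\begin{theorem}[Deterministic Algorithm]\label{thm:main}
There is a deterministic polynomial-time algorithm that, given $V$ and an integer $M$ with $m\le M\le n^2$, reconstructs $G$ in at most $15$ rounds. The number of $\CC$-queries is always
\[
O\left(M+\frac{m\log n}{\log m}\right)=O\left(\frac{M\log n}{\log M}\right).
\]
\end{theorem}

The bound $M$ can be removed as well, at a price in rounds. To state the price, let
\[
\kappa=2+\frac{\log n}{\log m}
\qquad\text{and}\qquad
\Lambda(n,m)=\log\left(1+\frac{\log m}{\log\kappa}\right).
\]
The function $\Lambda$ increases with $m$. It is $\log\log m\pm O(1)$ when $m=n^{\Omega(1)}$, and it is $O(1)$ when $m$ is polylogarithmic in $n$.

\begin{theorem}[Unknown Number of Edges]\label{thm:unknown}
There is a deterministic polynomial-time algorithm that, given only $V$, reconstructs $G$ with $O(\frac{m\log n}{\log m})$ $\CC$-queries in at most $\lceil\Lambda(n,m)\rceil+15$ rounds.
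\end{theorem}

This number of rounds is optimal up to an additive constant, over the whole range of $n$ and $m$.

\begin{theorem}[Round Lower Bound]\label{thm:lower}
Let $C\ge1$. Suppose that a deterministic algorithm, given only $V$, reconstructs every graph on $V$, and makes at most $\frac{Cm'\log n}{\log m'}$ $\CC$-queries whenever $\max(2,|E|)=m'$. Then for every $2\le m\le\binom n2$ there is a graph with at most $m$ edges on which it uses at least $\Lambda(n,m)-\log\log(48C)-1$ rounds.
\end{theorem}

The lower bound is specific to deterministic algorithms.

\begin{theorem}[Zero-Error Algorithm]\label{thm:lasvegas}
There is a randomized polynomial-time algorithm that, given only $V$, always reconstructs $G$ correctly, using $O(\frac{m\log n}{\log m})$ $\CC$-queries and at most $17$ rounds in expectation.
\end{theorem}

Consider the following three properties of a query-optimal algorithm: it is deterministic, it uses constantly many rounds, and it is told nothing about $m$. Our results show that any two of them can be achieved together, and that all three cannot. We have not optimized the constants in the query bounds, which are very large.

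\paragraph{Paper Overview.}
Section~\ref{sec:prelim} collects tools from hashing, group testing and coin weighing. Section~\ref{sec:det} gives an overview of the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:unknown}. Theorem~\ref{thm:lasvegas} is proved in Section~\ref{sec:lv} and Theorem~\ref{thm:lower} in Section~\ref{sec:lb}.

\subsection{Other Related Works}

Harviainen and Parviainen \cite{HP25} study a stronger oracle that lists the components of $G[S]$. For that oracle they state a deterministic $O(\frac{m\log n}{\log m})$ bound as a corollary of \cite{BMSX25}. The algorithm they invoke is randomized, and Theorem~\ref{thm:unknown} supplies a deterministic one. When $G$ is a disjoint union of cliques, Chakrabarty and Liao \cite{CL24} recover it deterministically with $O(n)$ $\CC$-queries. Tradeoffs between rounds and $\IS$-queries are studied by Abasi and Bshouty \cite{AB19}.

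Doubly logarithmic round bounds go back to Valiant's work on finding a maximum \cite{Val75}. Black, Mazumdar and Saha \cite{BMS25} proved one for learning a partition deterministically with pairwise queries. For the same problem, Chakrabarty, Dudeja and Saulpic \cite{CDS26} showed that not knowing the number of parts costs deterministic algorithms many rounds and randomized algorithms few. Our lower bound uses the same principle as theirs: an algorithm can only spend what the simplest instance consistent with its answers allows.

\section{Preliminaries}\label{sec:prelim}

For $S\subseteq V$, let $\CC(S)$ and $e(S)$ be the numbers of components and edges of $G[S]$, and let $\deg(v,S)$ be the number of neighbors of $v$ in $S$. We work with the \emph{rank}
\[
r(S)=|S|-\CC(S),
\]
which is the size of a spanning forest of $G[S]$ and costs one query. The following properties are checked one component at a time.

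\begin{fact}\label{fact:rank}
For every $S\subseteq V$:
\begin{enumerate}
\item $r(S)\le e(S)\le r(S)^2$, and $r(S)=e(S)$ exactly when $G[S]$ is a forest.
\item $G[S]$ has at most $2r(S)$ non-isolated vertices. An independent subset of $S$ contains at most $r(S)$ of them.
\item For $T\subseteq S$, we have $r(S\setminus T)<r(S)$ exactly when $T$ contains a non-isolated vertex of $G[S]$.
\end{enumerate}
\end{fact}

The classes of a partition are allowed to be empty. A \emph{sum query} to an integer vector $x$ indexed by $U$ specifies a set $T\subseteq U$ and returns $\sum_{v\in T}x_v$.

\subsection{Useful Subroutines}

Everything in this subsection is deterministic and runs in time polynomial in its numerical parameters. The tools are variants of known ones, and we prove them in the form we need. The first is a small hash family, obtained from a greedy code as in Porat and Rothschild \cite{PR11}.

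\begin{lemma}[Hashing]\label{lem:hash}
Let $|U|\le N$ with $N\ge2$, and let $k\ge1$ be an integer. We can construct a list of $O(k\log N)$ partitions of $U$, each with $4k$ classes, such that any two elements share a class in at most a $1/k$ fraction of the partitions.
\end{lemma}

We call this list a \emph{$k$-family}. It has $O(k^2\log N)$ classes in total.

\begin{proof}
Let $\ell=2\lceil\log N\rceil$. We assign words in $[4k]^{k\ell}$ to the elements one after another, and each coordinate then defines a partition. Suppose the next word is uniformly random, and let $Z_w$ be the number of coordinates in which it agrees with an earlier word $w$. Then
\[
\EX\Big[\sum_w2^{Z_w}\Big]\le N\Big(1+\frac1{4k}\Big)^{k\ell}\le N\exp(\ell/4)\le2^\ell .
\]
Fix its symbols one at a time without increasing the conditional expectation. The resulting word has $Z_w\le\ell$ for all $w$.
\end{proof}

We next need the expanders of Guruswami, Umans and Vadhan.

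\begin{theorem}[{\cite[Section 3]{GUV09}}]\label{thm:guv}
Let $a,h,s$ be positive integers and let $q$ be a power of two. There are explicit maps $\phi_y:\F_q^a\to\F_q^s$, one for each $y\in\F_q$, such that every $W\subseteq\F_q^a$ with $|W|\le h^s$ satisfies
\[
\sum_y|\phi_y(W)|\ge\big(q-(a-1)(h-1)s\big)|W|.
\]
In particular, if $q\ge2ahs$, then $|\phi_y(W)|\ge|W|/2$ for some $y$.
\end{theorem}

The following lemma is a version of Cheraghchi's explicit group testing with few false positives \cite{Che13}, with the tests arranged into partitions.

\begin{lemma}[Candidate Lists]\label{lem:list}
Let $|U|\le N$ with $N\ge2$, and let $d\ge1$ be an integer. We can construct partitions of $U$, with $O(d^{1.001}\log N)$ classes in total, that have the following property. Mark at most $d$ classes in each partition, and call an element a \emph{candidate} if all the classes containing it are marked. Then there are fewer than $8d$ candidates.
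\end{lemma}

\begin{proof}
It suffices that every set of $8d$ elements meets more than $d$ classes of some partition. Let $a$ be the least positive integer with $a^a\ge N$, so that $a\ge2$ and $a\log a=O(\log N)$. Apply Theorem~\ref{thm:guv} with $h=2$, $s=\lceil\log8d\rceil$ and $4as\le q\le8as$. This gives $q$ maps from $U$ to $U'=\F_q^s$, and every set of size $8d$ has an image of size at least $4d$ under one of them. Also $q\log|U'|=qs\log q=O(s^3\log N)$.

We construct partitions of $U'$, with $O(d^{1.0005}\log|U'|)$ classes in total, such that every set of size $4d$ meets more than $d$ classes of one of them. Their preimages under the $q$ maps prove the lemma.

Suppose first that $d^2\ge a$. Then $a'=\log|U'|$ is $O(s^2)$. Apply Theorem~\ref{thm:guv} to $U'$ with parameters $a'$, $s'=4000$, $h'=\lceil(4d)^{1/4000}\rceil$, and the least power of two $q'\ge2a'h's'$. Take the partitions into fibers of the resulting maps. They have $(q')^{4001}=O(d^{1.0005})$ classes in total, and every set of size $4d$ meets at least $2d$ classes of one of them.

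Suppose now that $d^2<a$. Then $d\log|U'|=O(\sqrt a\log^2a)=O(\log N)$, so $|U'|^{4d}\le\poly(N)$. Take $\log|U'|+1$ independent uniformly random maps $U'\to[4d]$. Under one such map, a fixed set of size $4d$ has at most $d$ images with probability at most $\binom{4d}d4^{-4d}\le2^{-4d}$. The expected number of sets for which this happens under all the maps is therefore less than $1$. We can enumerate all these sets, and the $(4d)^{4d}\le|U'|^{4d}$ ways of mapping each of them, in polynomial time. Hence the method of conditional expectations finds maps for which there is no such set.
\end{proof}

The next lemma simulates weighted sums by unweighted ones. It uses the M\"obius inversion technique of Lindstr\"om \cite{Lin71}; see also Bshouty \cite{Bsh09}.

\begin{lemma}[Simulating Weights]\label{lem:pack}
Let $x$ be an unknown integer vector whose coordinates are partitioned into blocks $U_1,U_2,\dots$, and let $W\ge1$. For each $i$, let $\Gamma_i$ be a known matrix with $R_i$ rows and integer entries in $[0,W]$, such that $x|_{U_i}$ can be recovered in polynomial time from $\Gamma_i\,x|_{U_i}$. Then $x$ can be recovered with one round of $O(\sum_iR_i+W^2\max_iR_i)$ sum queries.
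\end{lemma}

\begin{proof}
Let $a$ be the least positive integer with $2^{a-1}\ge W$, so that $4^a=O(W^2)$. A \emph{slot} is a subset of $[2a]$ of size at least $a$. There are at least $4^a/2$ slots. Assign the blocks in turn, each to a slot that has the fewest rows so far. Every slot receives at most $R$ rows, for an integer $R\le2\cdot4^{-a}\sum_iR_i+\max_iR_i$. Combine the matrices of a slot $P$ block-diagonally and add zero rows, to get a matrix $\Gamma_P$ with $R$ rows. Write $P(v)$ for the slot of coordinate $v$.

For each $v$ and each $j\in[R]$, choose a family $\cF_{v,j}$ of exactly $\Gamma_{P(v)}(j,v)$ subsets of $P(v)$ of even size. This is possible because there are at least $2^{a-1}\ge W$ such subsets. For every $j\in[R]$ and $T\subseteq[2a]$, query
\[
y_j(T)=\sum_{v\,:\,T\cap P(v)\in\cF_{v,j}}x_v .
\]
These $4^aR$ queries are within the claimed bound.

We decode the slots in order of decreasing size. For a slot $P$, the coefficient of $x_v$ in $\sum_{T\subseteq P}(-1)^{|T|}y_j(T)$ is the known number
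\[
\sum_{T\subseteq P}(-1)^{|T|}\,\mathbf 1\big[T\cap P(v)\in\cF_{v,j}\big].
\]
If $P\not\subseteq P(v)$, it is zero, since toggling a fixed element of $P\setminus P(v)$ cancels the terms in pairs. If $P=P(v)$, it is $\Gamma_P(j,v)$. If $P\subsetneq P(v)$, then $x_v$ is already known and we subtract its contribution. We thus obtain $\Gamma_i\,x|_{U_i}$, and hence $x|_{U_i}$, for every block in $P$.
\end{proof}

Combining this with parity checks modulo a prime, a device also used for coin weighing in \cite{BM15}, gives the following.

\begin{lemma}[Coin Weighing]\label{lem:coins}
Let $|U|\le N$ and let $2\le D\le N$ be an integer. A vector $x\in\{0,\dots,D\}^U$ with unknown sum $d$ can be recovered in two rounds with $O\big((\frac d{\log D}+D^8)\log N\big)$ sum queries.
\end{lemma}

\begin{proof}
In the first round, query all $O(D^8\log N)$ classes of a $D^4$-family. Choose the partition $U_1,U_2,\dots$ whose class sums $d_i$ minimize $\sum_id_i^2$. Averaging over the family gives
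\[
\sum_id_i^2\le\sum_vx_v^2+\frac{d^2}{D^4}\le Dd+\frac{d^2}{D^4},
\qquad\text{so}\qquad
D^2\max_id_i\le\sqrt{D^5d+d^2}\le d+D^5 .
\]
Take a prime $p\in(D,2D]$ and the least $\ell$ with $p^\ell>N$, so that $\ell\le2\log N/\log D$. Give the elements distinct nonzero labels $\alpha_v\in\F_{p^\ell}$. For $v\in U_i$, let column $v$ of $\Gamma_i$ list the coordinates over $\F_p$ of $\alpha_v,\alpha_v^2,\dots,\alpha_v^{2d_i}$, written as integers in $[0,p-1]$.

Modulo $p$, the vector $\Gamma_i\,x|_{U_i}$ consists of the power sums $\sum_{v\in U_i}x_v\alpha_v^j$ for $1\le j\le2d_i$. At most $d_i$ entries of $x|_{U_i}$ are nonzero, and all are less than $p$. Reed--Solomon syndrome decoding \cite{Mas69} therefore recovers $x|_{U_i}$. In the second round, apply Lemma~\ref{lem:pack} with $R_i=2d_i\ell$ and $W=2D$. This takes $O(\ell(d+D^5))$ queries.
\end{proof}

Black et al.\ \cite{BMSX25} observed that $\CC$-queries act as additive queries on a forest. We combine their observation with the leaf-peeling decoder of Becker et al.\ \cite{BMN11}.

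\begin{lemma}[Reconstructing Forests]\label{lem:forest}
Let $A,B$ be disjoint independent sets with $|A|+|B|\le N$, and let $2\le D\le N$ be an integer. If $G[A\cup B]$ is a forest with $e$ edges and maximum degree at most $D$, it can be reconstructed in three rounds with $O\big((\frac e{\log D}+D^8)\log N\big)$ $\CC$-queries.
\end{lemma}

\begin{proof}
Degrees refer to $G[A\cup B]$. For $T\subseteq A$ and $B'\subseteq B$ we have $r(T\cup B')=\sum_{a\in T}\deg(a,B')$. So we can make sum queries to the vector $(\deg(a,B'))_{a\in A}$, and likewise with the sides exchanged. In the first two rounds we learn all degrees by Lemma~\ref{lem:coins}.

Scan the non-isolated vertices of $A$ and group them into blocks, closing a block as soon as its degrees sum to at least $\log D$. There are at most $1+e/\log D$ blocks. In a block $a_1,a_2,\dots$, give $a_i$ the weight $2^{\deg(a_1)+\dots+\deg(a_{i-1})}\le D$. Since $\deg(a,B')<2^{\deg(a)}$, the binary expansion of the weighted sum of the values $\deg(a,B')$ over a block reveals each of these values. By Lemma~\ref{lem:pack}, with one row per block, we can learn all the values $\deg(a,B')$ for a fixed $B'$ with $O(e/\log D+D^2)$ queries.

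Label the vertices by distinct strings of $\lceil\log N\rceil$ bits. In the third round, do the above for every bit position, with $B'$ the set of vertices of $B$ that have a $1$ in that position. Do the same with the sides exchanged. We now know, for each vertex, its degree and the coordinatewise sum of the labels of its neighbors. For a leaf, this sum is the label of its only neighbor. We output that edge, subtract it from the data of both endpoints, and repeat until no edge remains.
\end{proof}

\section{Deterministic Algorithm}\label{sec:det}

\subsection{Technical Overview for the Deterministic Algorithm}

The algorithm of \cite{BMSX25} samples many small induced subgraphs, each of which is likely to be a forest. If these subgraphs are fixed in advance, an adversary can plant cycles in them. We instead use the oracle to \emph{choose} good subgraphs. Querying every class of a $k$-family costs $O(k^2\log n)$ queries, which is negligible when $k$ is polynomially smaller than $\sqrt m$, and the answers show which partition is best. Assadi, Chen and Sun \cite{ACS22} select hash functions in a similar way for streaming graph coloring.

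\paragraph{Bipartite graphs.}
Let $A$ and $B$ be independent sets, and partition $A$ into classes $T_i$. The sum $\sum_ie(T_i\cup B)$ does not depend on the partition. So the partition that \emph{maximizes} $\sum_ir(T_i\cup B)$ leaves the fewest independent cycles, even though we cannot count those cycles. Once the vertices of large degree are set aside, three such splits leave only forests. There are few enough of them that Lemma~\ref{lem:forest} reconstructs them at the optimal rate.

\paragraph{Coloring.}
As in \cite{AC08}, we reduce general graphs to bipartite ones through a proper coloring with $O(\sqrt m)$ colors. Here we choose partitions that \emph{minimize} the total rank. An arbitrary such coloring would not suffice, because a pair of classes of size $b$ joined by a single edge costs about $\log b$ queries, and there could be $\Omega(m)$ such pairs. We therefore find a coloring in which only $O(m^{5/12}+\sqrt{m/b})$ classes have $b$ or more vertices, for all $b$ at once.

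\paragraph{Final algorithm.}
We compute this coloring and run the bipartite algorithm on all pairs of classes in parallel. The bound $M$ is used only to decide how many colors we can afford to try. Without it, we increase the number of colors as fast as the edges certified so far allow, which takes at most $\lceil\Lambda(n,m)\rceil$ further rounds.

\subsection{A Key Subroutine}

\begin{lemma}[Bipartite Graphs]\label{lem:key}
Let $A,B$ be disjoint independent sets with $2\le|A|+|B|\le N$, and let $e=e(A\cup B)$. There is a deterministic polynomial-time algorithm that, without knowing $e$, reconstructs $G[A\cup B]$ in $10$ rounds with
\[
O\left(1+\frac{e\log N}{\log(e+2)}\right)
\]
$\CC$-queries.
\end{lemma}

In this subsection, degrees refer to $G[A\cup B]$. In the first round we query $\rho=r(A\cup B)$, and we stop if $\rho=0$. Otherwise, set $\Delta=1+\lfloor\rho^{1/100}\rfloor$. By Fact~\ref{fact:rank},
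\begin{equation}\label{eq:delta}
2\le\Delta\le N,\qquad \rho\le\Delta^{100}=O(\rho)=O(e),\qquad \log\Delta=\Theta(\log(e+2)).
\end{equation}
So our budget is $O(e\log N/\log\Delta)$ queries. We start by locating the vertices of large degree.

\begin{claim}\label{clm:heavy}
In two rounds and with $O(e\Delta^{-0.4}\log N)$ queries, we can find a set $H$ of $O(e/\sqrt\Delta)$ vertices that contains every vertex of degree greater than $\Delta$.
\end{claim}

\begin{proof}
We describe the procedure for $A$; the side $B$ is treated in parallel. Apply Lemma~\ref{lem:list} to $A$ with $d=\lceil\rho/\sqrt\Delta\rceil$, and mark a class $T$ if $r(T\cup B)>\Delta$. Every vertex of degree greater than $\Delta$ is then a candidate. If each partition has at most $d$ marked classes, output the candidates.

Otherwise, more than $d$ disjoint subsets of $A$ are each incident with more than $\Delta$ edges, so $e>\rho\sqrt\Delta$. In this case, repeat the procedure with $d=\rho$. Every marked class contains a non-isolated vertex, and $A$ has at most $\rho$ of these. So now each partition has at most $d$ marked classes, and we output the candidates.

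Every value of $d$ that is used satisfies $d=O(e/\sqrt\Delta)$ and $d^{0.001}\le\rho^{0.001}\le\Delta^{0.1}$. Both bounds follow from Lemma~\ref{lem:list}.
\end{proof}

Let $A'=A\setminus H$ and $B'=B\setminus H$. Define the \emph{excess} of a set $T\subseteq A'$ by
\[
c(T)=e(T\cup B')-r(T\cup B').
\]
It is the least number of edges whose deletion makes $G[T\cup B']$ a forest. The one-round procedure $\Split(T,k)$ queries $r(T_i\cup B')$ for all $O(k^2\log N)$ classes $T_i$ of a $k$-family on $T$. It returns the partition that maximizes $\sum_ir(T_i\cup B')$.

\begin{claim}\label{clm:split}
The partition returned by $\Split(T,k)$ satisfies $\sum_ic(T_i)\le\frac\Delta k\,c(T)$.
\end{claim}

\begin{proof}
Since $T$ and $B'$ are independent, every partition has $\sum_ie(T_i\cup B')=e(T\cup B')$. The returned partition therefore minimizes $\sum_ic(T_i)$, and it suffices to bound the average of this sum over the family.

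Fix a spanning forest $F$ of $G[T\cup B']$. Exactly $c(T)$ edges lie outside $F$. Call such an edge $ab$, with $a\in T$ and $b\in B'$, \emph{crowded} in a partition if the class of $a$ contains another neighbor of $b$. As $b$ has at most $\Delta$ neighbors, the edge is crowded in at most a $\Delta/k$ fraction of the partitions.

If $ab\notin F$ is not crowded and $a\in T_i$, then $b$ has degree one in $G[T_i\cup B']$, so $ab$ lies on no cycle of that graph. Every cycle has an edge outside $F$, so deleting the crowded edges makes each $G[T_i\cup B']$ a forest. Thus $\sum_ic(T_i)$ is at most the number of crowded edges, whose average is at most $\frac\Delta kc(T)$.
\end{proof}

The same procedure tests whether $c(T)=0$. For the partition returned by $\Split(T,2\Delta)$, the observable quantity
\[
\sum_ir(T_i\cup B')-r(T\cup B')=c(T)-\sum_ic(T_i)
\]
lies between $c(T)/2$ and $c(T)$.

\begin{claim}\label{clm:forests}
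In four rounds and with $O(\Delta^{98}\log N)$ queries, we can partition $A'$ into $O(\Delta^{71})$ parts of excess zero.
\end{claim}

\begin{proof}
The set $A'$ has at most $\rho$ non-isolated vertices, each of degree at most $\Delta$. Hence $c(A')\le\Delta^{101}$. The rounds are as follows, and the bounds on the excess come from Claim~\ref{clm:split}.
\begin{enumerate}
\item Split $A'$ with $k=\Delta^{45}$. This takes $O(\Delta^{90}\log N)$ queries and gives $4\Delta^{45}$ parts of total excess at most $\Delta^{57}$.
\item Split every part with $k=\Delta^{26}$. This takes $O(\Delta^{45+52}\log N)$ queries and gives $16\Delta^{71}$ parts of total excess at most $\Delta^{32}$.
\item Test every part for positive excess, with $O(\Delta^{73}\log N)$ queries. At most $\Delta^{32}$ parts have positive excess.
\item Split each of those parts with $k=2\Delta^{33}$. This takes $O(\Delta^{32+66}\log N)$ queries and creates $O(\Delta^{65})$ new parts. The total excess is now at most $1/2$, so it is zero.\qedhere
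\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Round 1 finds $\rho$, rounds 2--3 run Claim~\ref{clm:heavy}, and rounds 4--7 run Claim~\ref{clm:forests}. In rounds 8--10, apply Lemma~\ref{lem:forest} with $D=\Delta$ to $G[T\cup B']$ for every part $T$. This finds all edges that avoid $H$, with $O((e/\log\Delta+\Delta^{79})\log N)$ queries in total.

The edges that meet $H$ are found in parallel, during rounds 4--5. If $v\in H$ and $T$ is a subset of the opposite side, then $r(T\cup\{v\})=\deg(v,T)$. So we can apply Lemma~\ref{lem:coins} to the indicator vector of the neighborhood of $v$, with $D=1+\lfloor\Delta^{1/20}\rfloor\le\Delta$. Over all $v\in H$, the number of queries is
\[
O\left(\Big(\frac e{\log\Delta}+|H|\Delta^{0.4}\Big)\log N\right)
=O\left(\Big(\frac e{\log\Delta}+\frac e{\Delta^{0.1}}\Big)\log N\right).
\]
By \eqref{eq:delta} we have $\Delta^{98}=O(e/\Delta^2)$, so every step is within the budget $O(e\log N/\log\Delta)$.
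\end{proof}

\subsection{Details of the Deterministic Algorithm}

We now describe the coloring procedure. It takes an integer parameter $M\ge1$, which need not bound the number of edges. Each step, and each iteration of Step~\ref{st:loop}, is one round.

\begin{enumerate}
\item\label{st:rank} Query $\rho=r(V)$. If $\rho=0$, return $V$ as the only class. Otherwise set $K=2+\lceil\log n/\log\max(2,\rho)\rceil$.

\item\label{st:hash} Query all classes of a $\lceil\rho^{1/3}\rceil$-family on $V$. Let $V_1,V_2,\dots$ be the partition that minimizes $\sum_hr(V_h)$.

\item\label{st:list} For each $h$ with $r(V_h)>0$, apply Lemma~\ref{lem:list} to $V_h$ with $d=2r(V_h)$, marking a class $T$ if $r(V_h\setminus T)<r(V_h)$. Let $X$ be the union of the candidate sets. If $X$ is empty, return the nonempty sets $V_h$.
\end{enumerate}

The remaining steps color $X$. Let $i_0$ be the least integer with $4^{i_0}\ge|X|$. To \emph{probe scale $i\ge i_0$}, take a prime $p\in(2^i,2^{i+1}]$ and identify $X$ with a subset of the plane $\F_p^2$. For each slope in $\F_p$, the lines of that slope partition $X$ into $p$ classes. Query all $p^2\le4^{i+1}$ of these classes. Let $\cP_i$ be the partition whose classes have the least total rank, and let $\sigma_i$ be that total. An edge lies inside a class for at most one slope, so
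\begin{equation}\label{eq:sigma}
\sigma_i\le e(X)/2^i\le m/2^i .
\end{equation}
Write $\tau_j=\min_{i_0\le i\le j}\sigma_i$.

\begin{enumerate}
\setcounter{enumi}{3}
\item\label{st:probe} Let $j$ be the least integer with $4^j\ge\max(|X|,M)$. Probe the scales $i_0,\dots,j$.

\item\label{st:loop} While $\tau_j>2^j$: let $j'$ be the least integer with $4^{j'}\ge K2^j\tau_j$, probe the scales $j+1,\dots,j'$, and replace $j$ by $j'$. Note that $j'>j$.

\item\label{st:conf} For each $i_0\le i\le j$, find the set $Y_i$ of vertices that have a neighbor in their own class of $\cP_i$. By Fact~\ref{fact:rank}, it suffices to query $L\setminus\{v\}$ for every $L\in\cP_i$ and $v\in L$.
\end{enumerate}

The \emph{level} of a vertex $v\in X$ is the least $i\in\{i_0,\dots,j\}$ with $v\notin Y_i$, if there is one. The procedure returns the nonempty sets among the following:
\begin{itemize}
\item the sets $V_h\setminus X$;
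\item for each $i$ and each $L\in\cP_i$, the set of vertices of $L$ that have level $i$;
\item a singleton for each vertex of $X$ that has no level.
\end{itemize}

\begin{lemma}\label{lem:color}
The returned sets partition $V$ into independent sets. For every integer $b\ge1$, the number of them with at least $b$ vertices is $O(m^{5/12}+\sqrt{m/b})$.
\end{lemma}

\begin{proof}
Assume $\rho>0$. By averaging over the family in Step~\ref{st:hash}, and since $\rho\ge\sqrt{|E|}$,
\begin{equation}\label{eq:top}
\sum_hr(V_h)\le|E|/\rho^{1/3}\le m^{5/6}.
\end{equation}
By Fact~\ref{fact:rank}, Step~\ref{st:list} marks exactly the classes that contain a non-isolated vertex of $G[V_h]$, and there are at most $d$ such vertices. So $X$ contains all of them, and each $V_h\setminus X$ is independent. Lemma~\ref{lem:list} gives $|X|\le16m^{5/6}$. A vertex of level $i$ has no neighbor in its class of $\cP_i$, so the other returned sets are independent too. Every vertex lies in exactly one returned set.

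There are $O(m^{1/3})$ sets $V_h\setminus X$, so we may assume that $X$ is nonempty. Fact~\ref{fact:rank} gives $|Y_i|\le2\sigma_i$. A vertex without a level lies in every $Y_i$. By the stopping rule and \eqref{eq:sigma}, the number of such vertices is at most
\[
2\tau_j\le2\min(2^j,m/2^j)\le2\sqrt m,
\]
and their singletons count only when $b=1$.

Finally, let $i^*$ be the least integer with $i^*\ge i_0$ and $2^{i^*}\ge\sqrt{m/b}$. Since $2^{i_0}=O(m^{5/12})$, the levels up to $i^*$ contribute at most $2^{i^*+2}=O(m^{5/12}+\sqrt{m/b})$ sets. If there are vertices of higher level, they lie in $Y_{i^*}$, which has size at most $2\sqrt{mb}$ by \eqref{eq:sigma}. They form at most $2\sqrt{m/b}$ sets of size at least $b$.
\end{proof}

\begin{lemma}\label{lem:colorcost}
The coloring procedure makes $O(M+\frac{m\log n}{\log m})$ queries and runs in time $\poly(n,M)$. It uses at most $5+s$ rounds, where $s$ is the number of iterations of Step~\ref{st:loop}. Moreover,
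\begin{enumerate}
\item[(a)] either $s=0$ or $s<e(X)/M$;
\item[(b)] $s\le\lceil\Lambda(n,m)\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sqrt m\le\max(2,\rho)\le m\le n^2$, we have $\kappa\le K=O(\log n/\log m)$. Step~\ref{st:hash} makes $O(m^{2/3}\log n)$ queries, and Step~\ref{st:list} makes $O(m^{0.84}\log n)$ by \eqref{eq:top}. In each iteration of Step~\ref{st:loop}, \eqref{eq:sigma} gives $4^{j'}\le4K2^j\tau_j\le4Km$. So the final value of $j$ satisfies $4^j=O(M+Km)$, and all probes together make $O(4^j)$ queries. Step~\ref{st:conf} makes $O(m^{5/6}(j+1))$ queries, and $m^{5/6}(j+1)\le m+(j+1)^6=O(m+4^j)$. This proves the query bound. The running time and the count of $5+s$ rounds follow from the description.

To bound $s$, consider $u=\tau_j/2^j$. The loop continues exactly while $u>1$. By \eqref{eq:sigma}, the initial value $u_0$ is at most $e(X)/M\le m$. Each iteration at least halves $u$, because $j$ increases and $\tau_j$ does not. So if $s\ge1$, then $u_0>2^{s-1}\ge s$, which proves (a).

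For (b), note that one iteration replaces $u$ by
\[
u'=\frac{\tau_{j'}}{2^{j'}}\le\frac{\tau_j}{\sqrt{K2^j\tau_j}}=\sqrt{\frac uK}.
\]
Thus $Ku'\le\sqrt{Ku}$, and after $t$ iterations $Ku\le(Km)^{2^{-t}}$. The right side is at most $K$ once $2^t\ge1+\log m/\log K$. As $K\ge\kappa$, this holds for $t=\lceil\Lambda(n,m)\rceil$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Given the coloring of Lemma~\ref{lem:color}, the graph $G$ can be reconstructed deterministically, in polynomial time and $10$ rounds, with $O(\frac{m\log n}{\log m})$ queries.
\end{lemma}

\begin{proof}
Run Lemma~\ref{lem:key} in parallel on all pairs of color classes. Each edge belongs to exactly one pair. There are $O(\sqrt m)$ classes, so the additive constant in that lemma contributes $O(m)$ queries. For the other term we use that, for all $e\ge0$ and $\theta\ge1$,
\begin{equation}\label{eq:theta}
\frac e{\log(e+2)}\le\theta+\frac e{\log(\theta+2)},
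\end{equation}
as one sees by distinguishing $e\le\theta$ from $e>\theta$. Group the pairs by the power of two $b$ for which the larger class has size in $[b,2b)$.

\begin{itemize}
\item $b\le m^{1/6}$. Here $\sqrt{m/b}\ge m^{5/12}$, so the group has $O(\sqrt m\cdot\sqrt{m/b})=O(m/\sqrt b)$ pairs. Take $N=4b$ and $\theta=b^{1/4}$. By \eqref{eq:theta}, a pair with $e$ edges costs $O(e+b^{1/4}\log4b)$ queries. The total over all these groups is
\[
O\Big(m+m\sum_{b=1,2,4,\dots}b^{-1/4}\log4b\Big)=O(m).
\]
\item $b>m^{1/6}$. Only $O(m^{5/12})$ classes are this large, so these groups have $O(m^{11/12})$ pairs altogether. Take $N=n$ and $\theta=m^{1/24}$. By \eqref{eq:theta}, the total is
\[
O\left(\Big(m^{23/24}+\frac m{\log m}\Big)\log n\right)=O\left(\frac{m\log n}{\log m}\right).
\]
\end{itemize}
Since $m\le n^2$, the $O(m)$ terms are also within the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:unknown}]
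Run the coloring procedure and then Lemma~\ref{lem:pairs}. This takes $O(M+\frac{m\log n}{\log m})$ queries and at most $15+s$ rounds. For Theorem~\ref{thm:main}, use the given $M$. Then $e(X)\le M$, so $s=0$ by Lemma~\ref{lem:colorcost}(a). For Theorem~\ref{thm:unknown}, use $M=1$ and Lemma~\ref{lem:colorcost}(b).
\end{proof}

\section{Algorithm Using Randomness in Place of an Edge Bound}\label{sec:lv}

The coloring procedure is correct for every $M$, and it does not read $M$ before Step~\ref{st:probe}. So we may choose $M$ by sampling once $X$ is known.

\begin{proof}[Proof of Theorem~\ref{thm:lasvegas}]
Run Steps~\ref{st:rank}--\ref{st:list}. If the procedure has not returned, let $x=|X|\ge1$. In one extra round, query each pair of vertices of $X$ independently with probability $1/x$. Let $Z$ be the number of edges found. Continue from Step~\ref{st:probe} with $M=x(1+Z)$, and finish with Lemma~\ref{lem:pairs}. The output is always correct.

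The extra round makes at most $x=O(m)$ queries in expectation, and $\EX[M]=x+e(X)=O(m)$. This gives the query bound. As $Z$ is binomial with parameters $e(X)$ and $1/x$,
\[
\EX\left[\frac1{1+Z}\right]=\frac{1-(1-1/x)^{e(X)+1}}{(e(X)+1)/x}\le\frac x{e(X)+1}.
\]
Lemma~\ref{lem:colorcost}(a) now gives $\EX[s]\le\EX[e(X)/M]\le1$. The number of rounds is at most $16+s$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

We show that a clique cannot be told apart from a much sparser graph until many queries have been made. The sparser graph is built greedily, using the potential function of Angluin, Aspnes and Reyzin \cite{AAR15} for network construction under connectivity constraints.

\begin{lemma}\label{lem:mask}
Let $S_1,\dots,S_q$ be nonempty subsets of a set $W$ of size $t\ge2$, where $q\ge1$. There is a graph on $W$ with at most $3t\sqrt q$ edges in which every $S_i$ induces a connected subgraph.
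\end{lemma}

\begin{proof}
Start with no edges. Let $c_i$ be the current number of components induced on $S_i$, and let $\Phi=\sum_i(c_i-1)$. While $\Phi>0$, add the edge that decreases $\Phi$ the most. At least $\binom{c_i}2\ge(c_i-1)^2/2$ choices of edge decrease $c_i$, and there are fewer than $t^2/2$ choices in all. So the decrease in $\Phi$ is at least
\[
\frac1{t^2}\sum_i(c_i-1)^2\ge\frac{\Phi^2}{qt^2}.
\]
Hence each step either makes $\Phi$ zero or increases $1/\Phi$ by at least $1/(qt^2)$. After at most $\lceil t\sqrt q\rceil$ steps we have $\Phi\le t\sqrt q$, and each further step decreases $\Phi$ by at least one. The number of edges is at most $2t\sqrt q+1\le3t\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t$ be the largest integer with $\binom t2\le m$. Then $2\le t\le n$ and $t^2\ge\binom{t+1}2>m$. Let $G$ consist of a clique on a set $W$ of $t$ vertices, with all other vertices isolated. Suppose the algorithm uses $R$ rounds on $G$. Let $q_i$ be one more than the number of queries it makes in its first $i$ rounds, so that $q_0=1$.

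As in the adaptive lower bound of \cite{BMSX25}, deleting an edge $uv$ from $G$ changes the answer to a query $S$ only if $S\cap W=\{u,v\}$. A correct algorithm must make such a query for every edge, so $q_R\ge\binom t2\ge t^2/4$.

Next, fix $0\le i<R$. Apply Lemma~\ref{lem:mask} to $W$ itself and to the nonempty sets $S\cap W$, where $S$ ranges over the queries of the first $i$ rounds. These are at most $q_i$ sets. Let $G'$ be the resulting graph, with the vertices outside $W$ isolated. It gives the same answers as $G$ in the first $i$ rounds. So on $G'$ the algorithm makes the same queries as on $G$ up to and including round $i+1$.

Let $m'=\max(2,|E(G')|)$. Then $m'\le3t\sqrt{q_i}$. Since $G'[W]$ is connected, we also have $m'\ge\max(2,t-1)\ge\sqrt t\ge m^{1/4}$. The query guarantee on $G'$ therefore gives
\[
q_{i+1}\le1+12C\,t\sqrt{q_i}\cdot\frac{\log n}{\log m}\le Lt\sqrt{q_i},
\qquad\text{where } L=12C\kappa .
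\]
Put $z_i=L^2t^2/q_i$. We have shown that $z_0=(Lt)^2$, that $z_{i+1}\ge\sqrt{z_i}$, and that $z_R\le(2L)^2$. Using $\log\kappa\ge1$, we conclude that
\[
2^R\ge\frac{\log(Lt)}{\log(2L)}\ge\frac{\frac12(\log\kappa+\log m)}{\log(48C)\cdot\log\kappa}=\frac{2^{\Lambda(n,m)}}{2\log(48C)} .\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

The optimal $\CC$-query complexity of graph reconstruction can be attained deterministically, in polynomial time, and with a number of rounds that is optimal up to an additive constant, whether or not a bound on the number of edges is given. We have not determined that constant. When a bound is given, the non-adaptive lower bound of \cite{BMSX25} and Theorem~\ref{thm:main} place the least number of rounds between $2$ and $15$.

\begin{question}[Deterministic rounds]
Given a bound $M$ on the number of edges, what is the least number of rounds in which a deterministic algorithm can reconstruct the graph with $O(\frac{M\log n}{\log M})$ $\CC$-queries? Does the answer change if computation is unrestricted?
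\end{question}

\end{document}
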